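# Tight bounds for Boolean dimension in terms of components and blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Mészáros, Micek and Trotter proved that a poset whose components, or whose blocks, have Boolean dimension at most $d$ has Boolean dimension $O(2^d)$. They also gave a lower bound of the form $2^{\Omega(d)}$. We show that the answer to both problems is $\Theta(2^d/\log d)$, with upper and lower bounds that differ asymptotically by a factor of $8/5$. The two extremal functions differ by at most $3$. We also determine the dependence on the number $t$ of components. For example, for fixed $t\ge2$ and large $d$, the maximum is exactly $d+\lceil\log_2t\rceil$.

## 1. Introduction

All posets are finite and nonempty, logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

Let $L_1,\dots,L_m$ be linear orders on a set. The *pattern* of an ordered pair of distinct points is the vector $q(x,y)\in\{0,1\}^m$ whose $j$th bit is $1$ exactly when $x<y$ in $L_j$. Thus $q(y,x)$ is the bitwise complement $\overline{q(x,y)}$.

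A function $\tau:\{0,1\}^m\to\{0,1\}$ *realizes* a poset $P$ if there are $m$ linear orders on its ground set such that, for all distinct $x,y$,
$$x<y\text{ in }P\iff\tau(q(x,y))=1.$$
The *Boolean dimension* $\operatorname{bdim}(P)$ is the least $m\ge1$ for which such a function exists [6]. Every larger $m$ also works, since extra orders can be ignored.

The *components* and *blocks* of $P$ are the subposets induced by the components and blocks of its cover graph. Bridges and isolated vertices count as blocks.

Let $\mathsf c(d)$ be the maximum Boolean dimension of a poset all of whose components have Boolean dimension at most $d$. Define $\mathsf b(d)$ in the same way for blocks. Let $\mathsf c(d,t)$ and $\mathsf b(d,t)$ be the corresponding maxima over posets with at most $t$ components and at most $t$ blocks, respectively.

### Previous results

Mészáros, Micek and Trotter [5] proved
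$$2^{\Omega(d)}\le\mathsf c(d)\le4\cdot2^d+d+2,\qquad \mathsf c(d)\le\mathsf b(d)\le18\cdot2^d+d+19.$$
To our knowledge, these are the best previous bounds.

Their lower bound is $\Omega(n/\log n)$, where $d=O(\log n)$ bounds the Boolean dimension of all bipartite posets on $n+n$ points. Counting these posets forces $2^d\ge(1-o(1))n^2$, so that argument does not reach $2^{d/2}$. In particular, even the exponential growth rate was left open.

For Dushnik–Miller dimension, Trotter, Walczak and Wang [10] proved that the dimension of a poset exceeds the maximum dimension of its blocks by at most $2$.

### New results

**Theorem 1.** For every $d\ge8$,
$$\frac{5(2^{d-4}-1)}{\log(486d)}\le\mathsf c(d)\le\mathsf b(d)\le\frac{2^{d-1}}{\lfloor\log d\rfloor-1}+1.76^{\,d-1}+d+3.$$
Consequently,
$$\left(\frac5{16}-o(1)\right)\frac{2^d}{\log d}\le\mathsf c(d)\le\mathsf b(d)\le\left(\frac12+o(1)\right)\frac{2^d}{\log d}.$$
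Moreover, $\mathsf b(d)\le2^{d-2}+d+3$ for every $d\ge2$.

The next theorem reduces blocks to components, for each individual poset.

**Theorem 2.** Let $P^\circ$ be the disjoint sum of copies of the blocks of $P$. Then
$$\operatorname{bdim}(P)\le\operatorname{bdim}(P^\circ)+3,\qquad\operatorname{bdim}(P^\circ)\le\max\{2,\operatorname{bdim}(P)\}.$$
In particular, $\mathsf c(d)\le\mathsf b(d)\le\mathsf c(d)+3$.

Finally, we bound the Boolean dimension in terms of the number of components or blocks.

**Theorem 3.**

**(a)** For all $d,t\ge1$, we have $\mathsf c(d,t)\le d+\lceil\log t\rceil$ and $\mathsf b(d,t)\le d+\lceil\log t\rceil+3$.

**(b)** If $d\ge8$ and $d+\log t\le(2^{d-4}-5)/\log(486d)$, then both $\mathsf c(d,t)$ and $\mathsf b(d,t)$ are at least $d+\lfloor\log t\rfloor$.

**(c)** If $2\le t\le2^{d/2}/(8d^2)$, then $\mathsf c(d,t)=d+\lceil\log t\rceil$.

Thus $\mathsf c(d,2^k)=d+k$ exactly, for all $k$ up to $(1/16-o(1))2^d/\log d$. By Theorem 1, this range of $k$ is optimal up to a constant factor.

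### Methods and credit

The upper bound obtains every Boolean function from a single function by substituting literals. This is the idea behind the universal Boolean functions of switching theory, studied by Preparata and Muller [7]. We give our own construction, using the Sauer–Shelah lemma and Assouad's argument for dual shattering [1].

For blocks we use the merge rule of [10], which also appears in [5]. Our orders $U,V$ in Lemma 5 play the role of the two additional linear extensions in [10].

The lower bounds count posets that share one truth function, as in [5]. The main new ingredient is a family of posets for which each linear order accounts for only $\log d+O(1)$ bits in this count. The Ramsey lemma behind this is in the spirit of Fishburn and Graham [3]. The Product Ramsey Theorem was applied to Boolean dimension earlier in [2].

We use two classical results without proof.

**Sauer–Shelah lemma** [8, 9]. If $R\subseteq\{0,1\}^n$ and $|R|>\sum_{i<h}\binom ni$, then there is a set $J$ of $h$ coordinates such that the projection of $R$ to $J$ is all of $\{0,1\}^J$.

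**Product Ramsey Theorem** [4, p. 113], in a special case. A *box* is a product $T_1\times\dots\times T_n$ of two-element sets. For all $n$ and $k$ there is an $N$ with the following property. For every $k$-colouring of the boxes in $[N]^n$, there are four-element sets $S_1,\dots,S_n\subseteq[N]$ such that all boxes in $S_1\times\dots\times S_n$ have the same colour.

## 2. Gluing with a common function

A function $\gamma:\{0,1\}^m\to\{0,1\}$ *detects* $P$ if there are $m$ linear orders on the ground set of $P$ such that distinct $x,y$ are comparable exactly when $\gamma(q(x,y))=1$. A function that realizes or detects $P$ does the same for every subposet of $P$.

If $\tau$ realizes $P$, then
$$\gamma(q)=\tau(q)\vee\tau(\bar q)\tag{1}$$
detects $P$ with the same orders. This function is *even*, meaning that $\gamma(q)=\gamma(\bar q)$ for all $q$. There are $2^{2^{m-1}}$ even functions of $m$ variables.

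**Lemma 4.** If one function $\tau$ of $m$ variables realizes each of $P_1,\dots,P_t$, then their disjoint sum has Boolean dimension at most $\max\{2,m\}$.

*Proof.* If all the $P_i$ are chains, concatenate them once in increasing and once in decreasing order of index. The sum is the intersection of these two linear orders.

Otherwise, fix witnessing orders for each $P_i$, and let $p$ be the pattern of an incomparable pair in one of them. Then $\tau(p)=\tau(\bar p)=0$. Concatenate the $j$th orders of the $P_i$ in increasing order of $i$ if $p_j=1$, and in decreasing order otherwise. Patterns within a summand are unchanged, and every other pair has pattern $p$ or $\bar p$. Hence $\tau$ realizes the sum. ∎

**Lemma 5.** If one function $\gamma$ of $m$ variables detects every block of $P$, then $\operatorname{bdim}(P)\le m+3$.

*Proof.* We first work inside one component $C$ of $P$.

*Projections.* List the blocks of $C$ as $B_1,\dots,B_t$ so that, for $i\ge2$, the block $B_i$ meets $B_1\cup\dots\cup B_{i-1}$ in exactly one point $w_i$. Choose any $w_1\in B_1$. Put $Y_0=\{w_1\}$ and $Y_i=B_1\cup\dots\cup B_i$.

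Let $\rho_i:Y_i\to Y_{i-1}$ send all of $B_i$ to $w_i$ and fix every other point. Define $\pi_i:C\to Y_i$ by
$$\pi_t=\mathrm{id},\qquad\pi_{i-1}=\rho_i\circ\pi_i.$$
Then $\pi_i$ fixes $Y_i$ pointwise and is constant on each $B_j$ with $j>i$. We claim that
$$x<z\text{ in }P\ \text{ and }\ \pi_i(x)\ne\pi_i(z)\quad\Longrightarrow\quad x\le\pi_i(x)<\pi_i(z)\le z\text{ in }P.\tag{2}$$

Every cover edge lies in a block. So a cover edge on which $\pi_i$ is not constant has both ends in $Y_i$. Take a saturated chain from $x$ to $z$. The first edge on which $\pi_i$ changes must start at $\pi_i(x)$, and the last such edge must end at $\pi_i(z)$. This proves (2).

*Merging.* Given a linear order on each block, build a linear order $K$ on $C$ as follows. Start with $Y_0$. At step $i$, replace $w_i$ by an interval consisting of $B_i$ in its given order. The result restricts to the given order on each block. It also satisfies
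$$\pi_i(x)\ne\pi_i(y)\quad\Longrightarrow\quad\bigl(x<_Ky\iff\pi_i(x)<_K\pi_i(y)\bigr).\tag{3}$$
This follows by downward induction on $i$. Indeed, $B_i$ is an interval of the restriction of $K$ to $Y_i$. So applying $\rho_i$ preserves the relative order of any two points that it does not identify.

For distinct $x,y\in C$, let $i$ be least with $\pi_i(x)\ne\pi_i(y)$, and put $u=\pi_i(x)$ and $v=\pi_i(y)$. Since $\pi_0$ is constant, $i\ge1$. Since $\rho_i(u)=\rho_i(v)$, both $u$ and $v$ lie in $B_i$. Call $(i,u,v)$ the *split* of $(x,y)$.

*The orders.* For each block, choose $m$ orders witnessing that $\gamma$ detects it, and also choose a linear extension. Merge corresponding orders within each component, and then concatenate the components. This gives orders $L_1,\dots,L_m$ and $E$ on $P$, where $E$ comes from the linear extensions. Write $q$ for patterns with respect to $L_1,\dots,L_m$.

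If $(x,y)$ has split $(i,u,v)$, then (3) gives $q(x,y)=q(u,v)$, and $x<_Ey$ exactly when $u<_Ev$. Therefore
$$u<v\text{ in }P\iff x<_Ey\ \text{ and }\ \gamma(q(x,y))=1.\tag{4}$$

Let $e(z)$ be the position of $z$ in $E$, and define
$$\alpha(x)=\max\{e(z):z\ge x\text{ in }P\},\qquad\beta(x)=\min\{e(z):z\le x\text{ in }P\}.$$
Let $U$ order the points by decreasing $\alpha$, and let $V$ order them by decreasing $\beta$. In both cases break ties by $E$. It suffices to prove that, for distinct $x,y$,
$$x<y\text{ in }P\iff x<_Ey,\quad x<_Uy,\quad x<_Vy,\quad\text{and}\quad\gamma(q(x,y))=1.\tag{5}$$

Suppose first that $x<y$ in $P$. Then $x,y$ lie in one component, and (2) and (4) give $x<_Ey$ and $\gamma(q(x,y))=1$. Also $\alpha(x)\ge\alpha(y)$ and $\beta(x)\ge\beta(y)$, so $x<_Uy$ and $x<_Vy$.

Conversely, suppose the right side of (5) holds. Then $\alpha(x)\ge\alpha(y)\ge e(y)$ and $\beta(y)\le\beta(x)\le e(x)$. So there are points $z\ge x$ and $z'\le y$ in $P$ with
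$$z'\le_Ex<_Ey\le_Ez.$$
Components are intervals of $E$, and $x,z$ lie in the same component. Hence $y$ lies in that component, and so does $z'$.

Let $(i,u,v)$ be the split of $(x,y)$. By (4), $u<v$ in $P$. By (3), all of $\pi_i^{-1}(u)$ precedes all of $\pi_i^{-1}(v)$ in $E$. Therefore $\pi_i(z)\ne u$ and $\pi_i(z')\ne v$. Applying (2) to $(x,z)$ and to $(z',y)$ gives $x\le u$ and $v\le y$ in $P$. Thus $x<y$ in $P$. ∎

**Proof of Theorem 2.** A function realizing $P^\circ$ realizes every block of $P$. So (1) and Lemma 5 give the first inequality. A function realizing $P$ also realizes every block, so Lemma 4 gives the second.

The components of $P^\circ$ are the blocks of $P$. Hence $\mathsf b(d)\le\mathsf c(d)+3$, and likewise $\mathsf b(d,t)\le\mathsf c(d,t)+3$. Every block is a subposet of a component, so $\mathsf c(d)\le\mathsf b(d)$. ∎

**Proof of Theorem 3(a).** By the preceding proof, it suffices to bound $\mathsf c(d,t)$. The case $t=1$ is trivial, so let $k=\lceil\log t\rceil\ge1$. Give the components distinct labels $\lambda\in\{0,1\}^k$.

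Suppose the component with label $\lambda$ is realized by $\tau_\lambda$ with orders $L_1,\dots,L_d$. For each $j\in[k]$, append a copy of $L_1$ if $\lambda_j=0$, and the reverse of $L_1$ if $\lambda_j=1$. The pattern of any pair in this component now determines $\lambda$, because $\lambda_j=q_1\oplus q_{d+j}$.

So a single function of $d+k$ variables realizes every component: it recovers $\lambda$ and applies $\tau_\lambda$ to the first $d$ bits. (For unused labels it returns $0$.) Now apply Lemma 4. ∎

## 3. The upper bounds in Theorem 1

A *literal* is a function of the form $q\mapsto q_j$ or $q\mapsto1-q_j$. Put
$$\Omega=\{q\in\{0,1\}^d:q_1=1\}.$$
Call $G\subseteq\Omega$ *free* if every function $G\to\{0,1\}$ is the restriction of a literal. The two constant functions on $\Omega$ are the literals $q_1$ and $1-q_1$. Any two distinct vectors differ in some coordinate, so every subset of $\Omega$ of size at most two is free.

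**Lemma 6.** If $\Omega$ can be partitioned into $g$ free sets, then one function of $d+g$ variables detects every poset of Boolean dimension at most $d$. Consequently, $\mathsf b(d)\le d+g+3$.

*Proof.* Let the parts be $G_1,\dots,G_g$. For each $q\in\{0,1\}^d$, exactly one of $q,\bar q$ lies in $\Omega$. For $z\in\{0,1\}^g$ we may therefore define
$$\gamma(q,z)=\begin{cases}z_k&\text{if }q\in G_k,\\1-z_k&\text{if }\bar q\in G_k.\end{cases}$$

Let $\operatorname{bdim}(Q)\le d$. By (1), some even function $f$ detects $Q$ with orders $L_1,\dots,L_d$. For each $k$, choose a literal $\ell_k$ that agrees with $f$ on $G_k$. Append the order $L_j$ if $\ell_k(q)=q_j$, and the reverse of $L_j$ if $\ell_k(q)=1-q_j$.

A pair with old pattern $q$ now has pattern $(q,z)$, where $z_k=\ell_k(q)$. If $q\in G_k$, then $\gamma(q,z)=\ell_k(q)=f(q)$. If $\bar q\in G_k$, then
$$\gamma(q,z)=1-\ell_k(q)=\ell_k(\bar q)=f(\bar q)=f(q).$$
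So $\gamma$ detects $Q$. The last assertion follows from Lemma 5. ∎

For $d\ge2$, partitioning $\Omega$ into pairs gives $\mathsf b(d)\le2^{d-2}+d+3$. To save a logarithmic factor, we need larger free sets.

**Lemma 7.** Let $d\ge8$ and $r=\lfloor\log d\rfloor-1$. Every $R\subseteq\Omega$ with $|R|>1.76^{\,d-1}$ contains a free set of size $r$.

*Proof.* Put $n=d-1$ and $h=2^{r-1}-1$. Then $1\le h\le n/4$, and
$$\sum_{i<h}\binom ni\le3^{n/4}\sum_{i=0}^n\binom ni3^{-i}=\left(\frac4{3^{3/4}}\right)^n<1.76^{\,n}.$$
By the Sauer–Shelah lemma, there are $h$ coordinates among $2,\dots,d$ on which $R$ takes all $2^h$ values. Index these coordinates by the nonempty subsets $I$ of $[r-1]$.

For each $i\in[r]$, choose $q^i\in R$ whose coordinate $I$ equals $1$ exactly when $i\in I$. The coordinates indexed by singletons show that $q^1,\dots,q^r$ are distinct.

Let $\varphi:\{q^1,\dots,q^r\}\to\{0,1\}$ be any function. The complement of a literal is a literal, so we may assume $\varphi(q^r)=0$. Put $I=\{i:\varphi(q^i)=1\}\subseteq[r-1]$. If $I$ is empty, then $\varphi$ agrees with $1-q_1$. Otherwise it agrees with coordinate $I$. So the set is free. ∎

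Remove free sets of size $r$ from $\Omega$ until at most $1.76^{\,d-1}$ vectors remain, and split the remainder into singletons. This partitions $\Omega$ into at most $2^{d-1}/r+1.76^{\,d-1}$ free sets. Lemma 6 now gives the remaining upper bound in Theorem 1.

## 4. The lower bounds in Theorems 1 and 3(b)

Fix $d\ge8$ and put $n=d-4$. The integer $N\ge4$ will be chosen in Lemma 9.

### 4.1. The posets

Let
$$\Sigma=\{(0,0),(1,0),(-1,0),(0,1),(0,-1)\}.$$
Our ground set is $X=A\cup B$, where
$$A=\{a(x):x\in\{0,\dots,N\}^n\},\qquad B=\{b_\sigma(y):\sigma\in\Sigma,\ y\in\{1,\dots,N+1\}^n\}.$$
For integer vectors $x,y$, define $\delta(x,y)\in\{0,1\}^n$ by setting its $j$th bit to $1$ exactly when $x_j\le y_j$.

Let $\mathcal F$ be the set of tuples $f=(f_\sigma)_{\sigma\in\Sigma}$ of functions $f_\sigma:\{0,1\}^n\to\{0,1\}$ with $f_\sigma(1,\dots,1)=1$. Thus
$$\log|\mathcal F|=5(2^n-1).$$
For $f\in\mathcal F$, let $P_f$ be the height-two poset on $X$ whose only strict relations are
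$$a(x)<b_\sigma(y)\quad\text{whenever}\quad f_\sigma(\delta(x,y))=1.$$

**Lemma 8.** The cover graph of $P_f$ is $2$-connected, and $\operatorname{bdim}(P_f)\le d$.

*Proof.* The points $a(0,\dots,0)$ and $a(1,\dots,1)$ are adjacent to all of $B$. The points $b_{(0,0)}(N,\dots,N)$ and $b_{(0,0)}(N+1,\dots,N+1)$ are adjacent to all of $A$. After deleting any one vertex, a point of each kind remains, so the graph stays connected.

Fix a linear order on $X$ with $A$ before $B$. We define $d$ orders. Each sorts $X$ by increasing value of a numerical key and breaks ties by this fixed order.

For $j\in[n]$, the $j$th order gives $a(x)$ the key $x_j$ and $b_\sigma(y)$ the key $y_j$. In these $n$ orders, the pair $(a(x),b_\sigma(y))$ has pattern $\delta(x,y)$.

For $h\in\{1,2\}$, add two orders $H_h,H_h'$. In both, $b_\sigma(y)$ has key $\sigma_h$. Every point of $A$ has key $-1/2$ in $H_h$ and key $1/2$ in $H_h'$. The two resulting bits are as follows.

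| Pair | $\sigma_h=-1$ | $\sigma_h=0$ | $\sigma_h=1$ |
|---|---|---|---|
| $(a(x),b_\sigma(y))$ | $00$ | $10$ | $11$ |
| $(b_\sigma(y),a(x))$ | $11$ | $01$ | $00$ |

The orders $H_h,H_h'$ agree on $A$ and agree on $B$. So a pair inside $A$ or inside $B$ gives $00$ or $11$.

Every $\sigma\in\Sigma$ has a zero coordinate. Hence an ordered pair belongs to $A\times B$ exactly when it gives $10$ for at least one $h$. In that case, the first row of the table determines $\sigma$. Applying $f_\sigma$ to the first $n$ bits then decides the relation. So these $n+4=d$ orders suffice. ∎

### 4.2. Linear orders on a subgrid

Let $\mathcal G$ be the set of tuples $(g_\sigma)_{\sigma\in\Sigma}$ of Boolean functions on $\{0,1\}^n$ for which there is a single literal $\ell$ such that each $g_\sigma$ is either constant or equal to $\ell$. Then
$$|\mathcal G|\le2n\cdot3^5\le486d.$$

**Lemma 9.** For every $m$ there is an $N=N(n,m)$ with the following property. For any linear orders $K_1,\dots,K_m$ on $X$, there are four-element sets $S_1,\dots,S_n\subseteq[N]$ and tuples $g^1,\dots,g^m\in\mathcal G$ such that
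$$a(x)<b_\sigma(y)\text{ in }K_k\iff g^k_\sigma(\delta(x,y))=1\tag{6}$$
for all $k\in[m]$, all $\sigma\in\Sigma$, and all $x,y\in S_1\times\dots\times S_n$ that differ in every coordinate.

*Proof.* Consider a box $T_1\times\dots\times T_n$ in $[N]^n$. For each $s\in\{0,1\}^n$, there is exactly one pair $(x,y)$ with $\delta(x,y)=s$ and $\{x_j,y_j\}=T_j$ for all $j$. Colour the box by recording, for every $s$, $\sigma$ and $k$, whether $a(x)<b_\sigma(y)$ in $K_k$.

This uses at most $2^{5m2^n}$ colours. For $N$ large enough in terms of $n$ and $m$, the Product Ramsey Theorem gives sets $S_j$ and functions $g^k_\sigma$ satisfying (6).

It remains to show that $g^k\in\mathcal G$. Fix $k$ and omit it from the notation. A *switch* is a triple $(\sigma,s,s')$ such that $s,s'$ differ in exactly one coordinate $j$, with $g_\sigma(s)=1$ and $g_\sigma(s')=0$. Its *label* is $(j,s_j)$.

We claim that all switches have the same label. Suppose that $(\sigma,s,s')$ and $(\sigma',r,r')$ are switches with different labels. We seek $x,x',y,y'\in S_1\times\dots\times S_n$, pairwise different in every coordinate, such that
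$$\delta(x,y)=s,\qquad\delta(x',y)=s',\qquad\delta(x',y')=r,\qquad\delta(x,y')=r'.$$

In coordinate $i$, these conditions prescribe a strict inequality on each edge of the four-cycle $x_i,y_i,x_i',y_i'$. The inequalities form a directed cycle only if
$$(s_i,s_i',r_i,r_i')\in\{(1,0,1,0),(0,1,0,1)\}.$$
That would give both switches the label $(i,s_i)$. So the inequalities are acyclic in every coordinate, and they can be satisfied by the four elements of $S_i$ in some order.

The required vectors therefore exist. By (6), the linear order $K$ satisfies
$$a(x)<b_\sigma(y)<a(x')<b_{\sigma'}(y')<a(x),$$
which is impossible. This proves the claim.

If there are no switches, then every $g_\sigma$ is constant. Otherwise let $(j,\varepsilon)$ be the common label. Each $g_\sigma$ then depends only on coordinate $j$. If it is not constant, it is the literal that equals $1$ exactly when $s_j=\varepsilon$. In both cases $g\in\mathcal G$. ∎

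### 4.3. Counting

**Proposition 10.** Let $d\ge8$, and let $t,m$ be positive integers. If $\mathsf c(d,t)\le m$ or $\mathsf b(d,t)\le m$, then
$$5(2^{d-4}-1)\le\frac{2^{m-1}}t+m\log(486d).\tag{7}$$

*Proof.* Take $N=N(n,m)$. For $F=(f^1,\dots,f^t)\in\mathcal F^t$, let $P_F$ be the disjoint sum of $P_{f^1},\dots,P_{f^t}$. By Lemma 8, these summands are both the components and the blocks of $P_F$, and each has Boolean dimension at most $d$. Hence $\operatorname{bdim}(P_F)\le m$.

Choose an even function $\gamma$ of $m$ variables that detects $P_F$, together with witnessing orders. For each $i\in[t]$, apply Lemma 9 to the restrictions of these orders to the $i$th summand. This gives tuples $g^{i,1},\dots,g^{i,m}\in\mathcal G$.

Every $s\in\{0,1\}^n$ equals $\delta(x,y)$ for some pair $x,y$ to which (6) applies. The points $a(x)$ and $b_\sigma(y)$ of the $i$th summand are comparable exactly when $f^i_\sigma(s)=1$. Therefore
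$$f^i_\sigma(s)=\gamma\bigl(g^{i,1}_\sigma(s),\dots,g^{i,m}_\sigma(s)\bigr)\qquad\text{for all }i,\sigma,s.$$

So $F$ is determined by $\gamma$ and the $tm$ tuples $g^{i,k}$. The sets $S_j$ are not needed to recover it. It follows that
$$|\mathcal F|^t\le2^{2^{m-1}}|\mathcal G|^{tm}.$$
Taking logarithms and dividing by $t$ gives (7). ∎

**Proof of the lower bound in Theorem 1.** Take $m=\mathsf c(d)$, which is finite by Section 3. Then (7) holds for every $t$. Letting $t\to\infty$ gives
$$\mathsf c(d)\ge\frac{5(2^{d-4}-1)}{\log(486d)}.$$
This completes the proof of Theorem 1. ∎

**Proof of Theorem 3(b).** Put $m=d+\lfloor\log t\rfloor-1$, and suppose that $\mathsf c(d,t)\le m$ or $\mathsf b(d,t)\le m$. We have $2^{m-1}/t\le4\cdot2^{d-4}$, so (7) gives
$$m\log(486d)\ge2^{d-4}-5.$$
Since $m<d+\log t$, this contradicts the hypothesis. ∎

*Remark.* The lower bounds for blocks hold even for connected posets of height two. Identify the $t$ copies of $a(0,\dots,0)$ in $P_F$. The blocks of the resulting poset are still the $P_{f^i}$. The counting uses only that each $P_{f^i}$ is a subposet, so it applies unchanged.

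## 5. Proof of Theorem 3(c)

Assume $2\le t\le2^{d/2}/(8d^2)$. In particular, $d\ge8$. Put
$$r=\lfloor(d-1)/2\rfloor,\qquad s=\lceil(d-1)/2\rceil,\qquad v=2^r+2^s\le\tfrac32\,2^{d/2}.$$
Let $A$ and $B$ be disjoint copies of the sets of nonconstant vectors in $\{0,1\}^r$ and $\{0,1\}^s$, respectively.

Fix a linear order $K_0$ on $A\cup B$ with $A$ before $B$. Define $r+s$ further orders by
$$K_i=\bigl[\{a\in A:a_i=1\}<B<\{a\in A:a_i=0\}\bigr]\qquad(i\in[r]),$$
$$K_j'=\bigl[\{b\in B:b_j=0\}<A<\{b\in B:b_j=1\}\bigr]\qquad(j\in[s]),$$
where each displayed part is ordered as in $K_0$.

In these $d$ orders, a pair $(a,b)\in A\times B$ has pattern $(1,a,b)$. No other ordered pair has this pattern:

- a pair in $B\times A$ has first bit $0$;
- a pair inside $B$ has its middle $r$ bits all equal;
- a pair inside $A$ has its last $s$ bits all equal.

So every poset on $A\cup B$ whose strict order relation is a subset of $A\times B$ has Boolean dimension at most $d$.

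Fix $a^*\in A$ and $b^*\in B$. Let $\mathcal P$ be the family of those posets in which $a^*$ is below all of $B$ and $b^*$ is above all of $A$. All members of $\mathcal P$ are connected, and
$$\log|\mathcal P|=(2^r-3)(2^s-3)\ge2^{d-1}-3v.$$

Suppose that $\mathsf c(d,t)\le m$, where $m=d+\lceil\log t\rceil-1$. Then the disjoint sum of any $t$-tuple from $\mathcal P$ is detected by an even function of $m$ variables. The tuple is determined by this function and the restrictions of the $m$ witnessing orders to the $t$ summands. There are at most $v^v\le2^{dv}$ linear orders on $A\cup B$. Hence
$$t(2^{d-1}-3v)\le2^{m-1}+tmdv.$$

Since $t\ge2$, we have $2^{\lceil\log t\rceil-1}\le t-1$, and so $2^{m-1}\le(t-1)2^{d-1}$. Also $m\le3d/2$, so $md+3\le2d^2$. Therefore
$$2^{d-1}\le tv(md+3)\le\frac{2^{d/2}}{8d^2}\cdot\frac32\,2^{d/2}\cdot2d^2=\frac38\,2^d,$$
a contradiction. Together with part (a), this proves part (c). ∎

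## 6. Open questions

We have not determined the leading constant in Theorem 1. Does $\mathsf c(d)\log d/2^d$ converge, and if so, to which value in $[5/16,1/2]$? By Theorem 2, the answer is the same for blocks. We also do not know whether the additive constant $3$ in Theorem 2 is best possible.

## References

1. P. Assouad, Densité et dimension, *Ann. Inst. Fourier* 33 (1983), 233–282.
2. F. Barrera-Cruz, T. Prag, H. C. Smith, L. Taylor and W. T. Trotter, Comparing Dushnik–Miller dimension, Boolean dimension and local dimension, *Order* 37 (2020). arXiv:1710.09467.
3. P. C. Fishburn and R. L. Graham, Lexicographic Ramsey theory, *J. Combin. Theory Ser. A* 62 (1993), 280–298.
4. R. L. Graham, B. L. Rothschild and J. H. Spencer, *Ramsey Theory*, 2nd ed., Wiley, 1990.
5. T. Mészáros, P. Micek and W. T. Trotter, Boolean dimension, components and blocks, *Order* 37 (2020). arXiv:1801.00288.
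6. J. Nešetřil and P. Pudlák, A note on Boolean dimension of posets, in *Irregularities of Partitions*, Springer, 1989, 137–140.
7. F. P. Preparata and D. E. Muller, Generation of near-optimal universal Boolean functions, *J. Comput. System Sci.* 4 (1970), 93–102.
8. N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972), 145–147.
9. S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, *Pacific J. Math.* 41 (1972), 247–261.
10. W. T. Trotter, B. Walczak and R. Wang, Dimension and cut vertices: an application of Ramsey theory, in *Connections in Discrete Mathematics*, Cambridge University Press, 2018, 187–199.
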